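\documentclass[twocolumn,english]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Counterflow dipole oscillations in a harmonic trap have no small-amplitude period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipole oscillations have been proposed as a signature of counterflow superfluidity in one-dimensional lattice Bose mixtures, with a period set by the transit of a spin wave across the Mott plateau. We analyze them rigorously for the harmonically trapped two-component Bose-Hubbard chain at strong coupling and large atom number. For every interspecies repulsion $0<U_{12}<U$, we prove that the relative dipole polarizability diverges logarithmically as the amplitude goes to zero. The time the cloud needs to swing back diverges at least as fast. At $U_{12}=U/2$ we obtain the exact nonlinear motion under arbitrary driving. A weak kick produces a square wave, whose period is fixed by the trap force at the edge of the cloud and by the logarithm of the kick.
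\end{abstract}
\maketitle

Two species of bosons in an optical lattice can form a Mott insulator in which the total density is frozen while the species flow freely against each other \cite{Kuklov,Duan}. This counterflow superfluid (CFSF) has now been observed \cite{Zheng}. Its defining property concerns transport, so it is important to know how a trapped cloud responds to a species-dependent force.

Hu \emph{et al.} \cite{Hu} addressed this question by simulating a chain of 40 atoms. They found that displacing the trap of one species sets the two species oscillating out of phase. They described the motion as a spin wave reflected at the ends of the Mott plateau. For a plateau of $L$ sites at strong coupling this gives the period
\begin{equation}
T=\frac{2L}{v_A},\qquad v_A=\frac{4J^2}{U_{12}}\sqrt{1-U_{12}/U},\label{eq:old}
\end{equation}
where $J$ is the hopping, $U$ and $U_{12}$ are the intra- and interspecies interactions, and $\hbar=1$.

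Work on trapped Fermi gases suggests that the edge needs more care. Using Luttinger liquid theory and a local density approximation, Recati \emph{et al.} \cite{Recati} met a logarithmically divergent travel time for spin waves, which they cut off by hand. Kecke \emph{et al.} \cite{Kecke} predicted that such waves slow down at the edge without being reflected. The physical mechanism below is theirs. Large-amplitude spin oscillations have also been studied in few-atom Fermi gases \cite{Pecci}.

In this paper we derive the counterflow dipole response from the Bose-Hubbard Hamiltonian, without assuming Luttinger liquid theory. We prove that in large, strongly coupled clouds no amplitude-independent law such as Eq.~(\ref{eq:old}) can hold, for any $0<U_{12}<U$. At $U_{12}=U/2$ we find the exact motion that replaces it.

We place $N=2M$ atoms, $M$ of each species, on sites $j\in\mathbb{Z}+\frac12$, with
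\begin{align}
H={}&\sum_{\sigma=1,2}\sum_j\Big\{-J(b^\dagger_{\sigma,j+1}b_{\sigma,j}+h.c.)
+\Omega(j-c_\sigma)^2n_{\sigma,j}\nonumber\\
&+\frac U2n_{\sigma,j}(n_{\sigma,j}-1)\Big\}+U_{12}\sum_jn_{1,j}n_{2,j}.\label{eq:H}
\end{align}
We set $\Omega=wJ/N^2$ with $w>0$ fixed, and put hard walls outside the cloud at a distance proportional to $N$. The exchange energy is $\epsilon=4J^2/U_{12}$, and the scaled time is $\tau=\epsilon t/N$. The trap centers $c_\sigma$ move by amounts proportional to $\epsilon$, with
\begin{equation}
2\Omega N(c_1-c_2)=\epsilon f(\tau).
\end{equation}
The force $f$ is any piecewise constant function. The system starts in the ground state for the initial value of $f$.

All statements refer to the limit $U/J\to\infty$ at fixed $U_{12}/U$, followed by $N\to\infty$. Small amplitudes are taken last. With $x_\sigma$ the center of mass of species $\sigma$, our observable is
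\begin{equation}
X(\tau)=\lim\frac{x_1-x_2}{4N}.
\end{equation}
Where we prove only bounds, they apply to every limit point.

The results involve the density $n(x)=\theta(x)/\pi$ at $x=j/N$, where
\begin{equation}
\cos\theta=(wx^2-\mu)/2,\qquad\int n\,dx=1.
\end{equation}
Here $\theta=0$ or $\pi$ when the right side of the first equation is above $1$ or below $-1$. The cloud has radius $R=\sqrt{(\mu+2)/w}$, and it contains a Mott plateau if $\mu>2$. Let $y(s)$ be the position with a fraction $s$ of the atoms to its left, so that $y'=1/n$. We define
\begin{equation}
a(s)=\frac{\theta-\sin\theta\cos\theta}{\pi},\qquad
a'(s)=-2wy\,\frac{\sin\theta}{\theta},\label{eq:a}
\end{equation}
with $\theta$ evaluated at $y(s)$. The second formula follows by differentiation.

On the plateau $a=1$. Near the left edge $a'=\alpha+O(s^{2/3})$ and $y=-R+O(s^{2/3})$, with $\alpha=2wR$. The right edge is the mirror image. The travel-time coordinate $\xi=\int_{1/2}^sds/a$ (compare Ref.~\cite{Dubail}) therefore covers the whole real line. The function $a$ is comparable to $e^{-\alpha|\xi|}$, and $R-|y|$ decays exponentially in $|\xi|$. For an amplitude $A$ we write
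\begin{equation}
\Lambda=\alpha^{-1}\ln(1/A).
\end{equation}

Our first result is for $U_{12}=U/2$ and any $f(\tau)$. Let $\rho(s,k,\tau)$ equal one on the region $a\cos k+fy>0$ initially, zero elsewhere, and let it be carried by the flow
\begin{equation}
\dot s=a\sin k,\qquad\dot k=a'\cos k+fy'.\label{eq:flow}
\end{equation}
Then
\begin{equation}
X(\tau)=\frac1{2\pi}\int_0^1ds\int_{-\pi}^{\pi}dk\;y(s)\,\rho(s,k,\tau).\label{eq:exact}
\end{equation}
In particular, a short pulse of area $A=p=\int f\,d\tau>0$, applied to the undisplaced ground state, gives the square wave
\begin{equation}
\lim_{p\to0}\frac{X(4\Lambda\eta)}{p}=\frac{2R^2}{\pi}\,\mathrm{sgn}\sin2\pi\eta\label{eq:square}
\end{equation}
for every $\eta>0$ with $2\eta$ not an integer.

Our second result holds for every $0<U_{12}<U$. Define
\begin{equation}
\cos\gamma=1-\frac{2U_{12}}U,\qquad\chi=\frac{\gamma}{\pi(\pi-\gamma)\sin\gamma}.\label{eq:chi}
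\end{equation}
Prepare the ground state at a force $A=f>0$, and move the traps back together suddenly at $\tau=0$. As $f\to0$,
\begin{equation}
X(0)=2\chi R^2f\Lambda\,[1+o(1)],\label{eq:static}
\end{equation}
and for each fixed $0<\eta\le1$,
\begin{equation}
\Big|\frac{X(\tau)}{X(0)}-1\Big|\le\sqrt\eta+o(1)\quad\text{if}\quad
0\le\tau\le\eta\Lambda\sqrt{\frac{3\chi}{32}}.\label{eq:slow}
\end{equation}
Equation (\ref{eq:old}) assigns a fixed value of $\tau$ to the period. By Eq.~(\ref{eq:slow}), a weakly displaced cloud loses a vanishing fraction of its displacement in that time. We now prove these statements.

We first reduce Eq.~(\ref{eq:H}) to a spin chain, by the standard construction for strongly interacting gases \cite{Ogata,Deuretzbacher,Volosniev}. At $U=\infty$ the atoms occupy distinct sites $\mathbf j=(j_1<\dots<j_N)$ and cannot pass each other. The ground states are products of an arbitrary spin state of the ordered atoms and one positive function $\psi(\mathbf j)$. This function is the ground state of $N$ spinless fermions in the trap. At fixed $N$ the space is finite dimensional and these states are separated by a gap. Degenerate perturbation theory \cite{Kato} therefore gives the limit of the ground state and of the evolution over times of order $1/\epsilon$.

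We set $\psi=0$ outside the allowed configurations. Let $F_l$ be the set where $j_l=j_{l+1}$ and all other inequalities are strict. On $F_l$ define
\begin{equation}
\psi_-=\psi(\mathbf j-\mathbf e_l),\qquad\psi_+=\psi(\mathbf j+\mathbf e_{l+1}),
\end{equation}
where $\mathbf e_l$ moves atom $l$ by one site. One hop leads to $F_l$ with amplitude $-\sqrt2J(\psi_-+\psi_+)$ in each triplet state of the two atoms. The parallel triplets cost $U$ and have projector $\frac12+2S^z_lS^z_{l+1}$. The remaining triplet costs $U_{12}$ and has projector $\frac14+S^x_lS^x_{l+1}+S^y_lS^y_{l+1}-S^z_lS^z_{l+1}$. Up to a constant, the effective Hamiltonian in units of $\epsilon$ is thus
\begin{align}
H_f={}&-\sum_la_l\big(S^x_lS^x_{l+1}+S^y_lS^y_{l+1}+\Delta S^z_lS^z_{l+1}\big)\nonumber\\
&-f\sum_ly_lS^z_l,\label{eq:spin}
\end{align}
with $\Delta=-\cos\gamma$ and
\begin{equation}
a_l=\frac12\sum_{F_l}(\psi_-+\psi_+)^2,\qquad y_l=\frac{\langle j_l\rangle}N.
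\end{equation}
It acts in the sector of zero total $S^z$, where its ground state is unique by the Perron-Frobenius theorem. The total density stays equal to that of $\psi$, so the motion is pure counterflow. The observable $X$ is the limit of $N^{-1}\sum_ly_l\langle S^z_l\rangle$.

We next need the coefficients at large $N$. The profile (\ref{eq:a}) is the one expected from the local density approximation \cite{Ogata,Deuretzbacher,Marchukov}. Pointwise convergence is not enough for the dynamics, since a weak alternating part of $a_l$ could reflect the wave. We show that the differences also converge:
\begin{align}
&\sum_l\big|a_l-a_{l-1}-a'(l/N)/N\big|\to0,\label{eq:conva}\\
&\sum_{\delta<l/N<1-\delta}\big|y_{l+1}-y_l-y'(l/N)/N\big|\to0\label{eq:convy}
\end{align}
for each $\delta>0$.

The starting point is a lattice form of the relation between contact and pressure. Let $h+V$ be the hopping and trap energy of $N$ distinguishable particles on the infinite lattice, and let $E_\psi$ be the energy of $\psi$. The function $(h+V-E_\psi)\psi$ equals $-J(\psi_-+\psi_+)$ on each $F_m$. Elsewhere it vanishes, except at the walls. Define
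\begin{equation}
(D\psi)(\mathbf j)=\sum_{m\le l}\big[\psi(\mathbf j+\mathbf e_m)-\psi(\mathbf j-\mathbf e_m)\big].
\end{equation}
The operator $D$ is antisymmetric and commutes with $h$. Hence $\langle D\psi,V\psi\rangle=\langle D\psi,(h+V-E_\psi)\psi\rangle$.

On $F_m$, the function $D\psi$ equals $\psi_+-\psi_-$ for $m<l$, equals $-\psi_-$ for $m=l$, and vanishes for $m>l$. The sums of $\psi_+^2$ and $\psi_-^2$ over $F_m$ are equal, because both give the probability that atoms $m$ and $m+1$ are adjacent. So $F_l$ contributes $Ja_l$ and the other sets contribute nothing. The left wall contributes $-Ja_0$, where $a_0$ denotes the occupation of the first site. Evaluating $\langle D\psi,V\psi\rangle$ and subtracting consecutive $l$, we obtain
\begin{equation}
a_l-a_{l-1}=-\frac\Omega J\sum_j(2j+1)\langle q^\dagger_{j+1}q_j\,I_{j,l-1}\rangle.\label{eq:force}
\end{equation}
Here $q_j$ are the spinless fermions, with occupation $n_j$. The operator $I_{j,l}$ projects on $N_j=l$, where $N_j$ counts the atoms to the left of $j$. Each expectation value in Eq.~(\ref{eq:force}) is nonnegative.

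Seen from a site with $j/N\to x$, the one-particle Hamiltonian converges strongly to $J(wx^2-2\cos k)$. This operator has no eigenvalues, so the spectral projections converge strongly as well. Summing their diagonal elements shows that the Fermi energy tends to $J\mu$. The projection $\Pi$ on the occupied levels thus converges locally to the kernel $\sin(\theta r)/\pi r$ at separation $r$. In particular $\langle n_j\rangle\to\theta/\pi$ and $\langle q^\dagger_{j+1}q_j\rangle\to\sin\theta/\pi$. Also $a_0\to0$, since the wall lies outside the cloud.

Since $\mathrm{Var}\,N_j\le N$, the position $j_l/N$ converges in probability to $y(s)$ when $l/N\to s\in(0,1)$. For $0<\theta<\pi$, Fatou's lemma gives
\begin{equation}
\mathrm{Var}\,N_j=\sum_{j'<j\le j''}|\Pi_{j'j''}|^2\to\infty.
\end{equation}

This divergence decouples the label $l$ from local observables. The count $N_j$ is a sum of independent Bernoulli variables, whose parameters are the eigenvalues of $\Pi$ restricted to the left of $j$ \cite{Hough}. Let $n_\phi$ be the occupation of an orbital $\phi$ on the sites $j,j+1$. Conditioning on $n_\phi=1$ subtracts from the restricted $\Pi$ a positive rank-one operator of trace at most one. The parameters therefore change by at most one in total.

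A Bernoulli sum has a unimodal law whose maximum is $O(\mathrm{Var}^{-1/2})$. Changing one parameter by $\delta$ thus changes the law by $O(\delta\,\mathrm{Var}^{-1/2})$ in $\ell^1$. Changing them one at a time, we find
\begin{equation}
\sum_l\big|\langle n_\phi I_{j,l}\rangle-\langle n_\phi\rangle\langle I_{j,l}\rangle\big|\to0.
\end{equation}
We apply this to the orbital on site $j$ and to the even and odd orbitals on $j,j+1$. The result is
\begin{align}
&\sum_l\Big|\langle q^\dagger_{j+1}q_jI_{j,l}\rangle-\frac{\sin\theta}\theta\langle n_jI_{j,l}\rangle\Big|\to0,\label{eq:dec1}\\
&\sum_l\Big|\langle I_{j,l}\rangle-\frac\pi\theta\langle n_jI_{j,l}\rangle\Big|\to0.\label{eq:dec2}
\end{align}
Both also hold for $\theta=\pi$, where $\langle q^\dagger_{j+1}q_j\rangle$ and $\langle1-n_j\rangle$ tend to zero. Equation (\ref{eq:dec1}) holds for $\theta=0$ too, because both of its terms then tend to zero.

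Now $\langle n_jI_{j,l-1}\rangle$ is the probability that $j_l=j$. Inserting Eq.~(\ref{eq:dec1}) in Eq.~(\ref{eq:force}) and using dominated convergence gives Eq.~(\ref{eq:conva}). Similarly, Eq.~(\ref{eq:dec2}) and the identity $N(y_{l+1}-y_l)=\sum_j\langle I_{j,l}\rangle$ give Eq.~(\ref{eq:convy}). In this last step, sites near or beyond the edge of the cloud contribute $o(N)$ to the sum over $\delta<l/N<1-\delta$. Finally, $a_l\to a(s)$ uniformly, and the $y_l$ are bounded and converge to $y(s)$.

We can now solve the dynamics at $U_{12}=U/2$. There $\Delta=0$, and Eq.~(\ref{eq:spin}) describes free fermions $d_l$ with hopping $-a_l/2$ and potential $-fy_l$. Let $C_r(l)=\langle d^\dagger_ld_{l+r}\rangle$, and let $\varphi_l=\varphi(l/N)$ for a smooth $\varphi$ supported inside $(0,1)$. The Heisenberg equation and a shift of the summation index give
\begin{align}
\frac d{d\tau}\sum_l\frac{\varphi_lC_r(l)}N
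={}&\frac i2\sum_l(\varphi_la_{l+r-1}-\varphi_{l-1}a_{l-1})C_{r-1}(l)\nonumber\\
&+\frac i2\sum_l(\varphi_la_{l+r}-\varphi_{l+1}a_l)C_{r+1}(l)\nonumber\\
&+if\sum_l\varphi_l(y_{l+r}-y_l)C_r(l).\label{eq:heis}
\end{align}
The right side is bounded. Along a subsequence, $C_r$ therefore converges weakly at every $\tau$ to $\int e^{irk}\rho\,dk/2\pi$. We have $0\le\rho\le1$, because the one-body density matrix lies between $0$ and $1$.

By Eqs.~(\ref{eq:conva}) and (\ref{eq:convy}), $N$ times the three coefficients in parentheses converge in $L^1$ to $r\varphi a'+a\varphi'$, $r\varphi a'-a\varphi'$ and $ry'$, the last on the support of $\varphi$. The limit of Eq.~(\ref{eq:heis}) is thus the weak form, with test function $\varphi e^{irk}$, of
\begin{equation}
\partial_\tau\rho+a\sin k\,\partial_s\rho+(a'\cos k+fy')\,\partial_k\rho=0.\label{eq:vlasov}
\end{equation}
Reflection of the chain combined with $d_l\to(-1)^ld_l$ reverses the one-particle spectrum. That spectrum is simple and $N$ is even, so the initial state fills exactly the negative levels. The strong convergence argument used for $\Pi$ then shows that initially $\rho$ is the indicator of $a\cos k+fy>0$.

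The bounded solution of Eq.~(\ref{eq:vlasov}) is unique. The vector field is divergence free and locally in $W^{1,1}$, since $a'$ and $y'$ are continuous and piecewise smooth and monotone. For such fields the square of a bounded solution is again a solution \cite{DL}. Apply this to the difference of two solutions, and test with a cutoff that varies over a distance $b$ in $\xi$. Since $a\partial_s=\partial_\xi$, the flux term is $O(1/b)$. Letting $b\to\infty$ shows that the difference vanishes.

The flow (\ref{eq:flow}) provides this solution. It never reaches the edges, since $|\dot\xi|\le1$. It is smooth except at the ends of the plateau, which all but a null set of trajectories cross transversally. This proves Eq.~(\ref{eq:exact}).

We first apply it to a brief displacement. In the limit of a short pulse, $k$ jumps by $py'(s)$. The unshifted Fermi sea is stationary and has no dipole moment, so afterwards
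\begin{equation}
X(\tau)=\frac1{2\pi}\int_0^1ds\int_0^{py'(s)}d\kappa\,\big[y(s^+_\tau)-y(s^-_\tau)\big].\label{eq:kick}
\end{equation}
Here $s^\pm_\tau$ is the trajectory that starts from $(s,\kappa\pm\pi/2)$. At fixed $\tau$ and $p\to0$, these trajectories move with $\dot\xi=\pm1$. Regarding $y$ as a function of $\xi$, we obtain
\begin{equation}
\frac{X(\tau)}p\to\frac1{2\pi}\int d\xi\,\frac{dy}{d\xi}\,\big[y(\xi+\tau)-y(\xi-\tau)\big].
\end{equation}
This increases monotonically to $2R^2/\pi$. The wave leaves the plateau without reflection and does not return.

The return is a nonlinear effect. A trajectory conserves $E=-a\cos k$ and turns where $a=|E|$. Its period is
\begin{equation}
\tau_E=2\int_{a>|E|}\frac{ds}{\sqrt{a^2-E^2}}
=\frac4\alpha\ln\frac1{|E|}\,[1+o(1)]\label{eq:orbit}
\end{equation}
as $E\to0$, because $a'\to\pm\alpha$ at the edges. At fixed $s$ and $\kappa/p$ in Eq.~(\ref{eq:kick}), $|E|$ is of order $p$. The trajectory then crosses the bulk in a bounded time and spends a time $2\Lambda[1+o(1)]$ near each edge. At $\tau=4\Lambda\eta$ the bracket in Eq.~(\ref{eq:kick}) tends to $2R\,\mathrm{sgn}\sin2\pi\eta$. Dominated convergence and $\int y'ds=2R$ give Eq.~(\ref{eq:square}). In physical units the period is
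\begin{equation}
T=\frac{U_{12}}{2J\Omega R_0}\ln\frac1p\,[1+o(1)],\label{eq:period}
\end{equation}
where $R_0=NR$ is the radius in sites. The plateau adds only the subleading term $2L/\epsilon$. The velocity there is $\epsilon$, which is $\sqrt2$ times the value in Eq.~(\ref{eq:old}).

We next consider a sudden displacement, now for any $0<U_{12}<U$. Our only input from the Bethe ansatz is the ground-state energy $e(m)$ per site of the uniform chain at magnetization $m$. For $|\Delta|<1$ it is even and convex, and
\begin{equation}
e(m)-e(0)=\frac{m^2}{2\chi}+o(m^2),
\end{equation}
with $\chi$ as in Eq.~(\ref{eq:chi}) \cite{YY,Kozlowski}. Its Legendre transform $P(b)=\max_m[bm-e(m)+e(0)]$ therefore behaves as $\chi b^2/2$ for small $b$. For all $b$ it is bounded by $|b|/2$ and by a constant times $b^2$.

Let $b(s)$ be continuous and odd about $s=1/2$. Adding $-\sum_lb(l/N)S^z_l$ to $H_0$ lowers the ground-state energy by $N\Phi[b]+o(N)$, where
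\begin{equation}
\Phi[b]=\int_0^1a\,P(b/a)\,ds.
\end{equation}
To see this, cut the chain into blocks of a large fixed length, at a cost per site inversely proportional to that length. The coefficients become constant in each block as $N\to\infty$, and each block is minimized separately. Mirror blocks can be given opposite magnetizations, so the constraint on the total $S^z$ costs nothing.

Take $b=fy$. For large $C$ and small $\delta$, the regions $s<Cf$ and $\delta<s<1/2$ contribute $O(f^2)$. Between them the integrand is $\chi R^2f^2/2\alpha s$, with an arbitrarily small relative error. Including both edges,
\begin{equation}
\Phi[fy]=\chi R^2f^2\Lambda\,[1+o(1)].
\end{equation}
This function of $f$ is convex, and $X(0)$ is one of its slopes at $f$. Bounding the slope by the chords to $(1\pm\delta)f$ and letting $\delta\to0$ after $f\to0$ proves Eq.~(\ref{eq:static}). After the release, the energy per atom above the ground state of $H_0$ is conserved and equals
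\begin{equation}
\mathcal E=fX(0)-\Phi[fy]=\chi R^2f^2\Lambda\,[1+o(1)].
\end{equation}

This energy limits both the magnetization and its rate of change. For an odd profile $g$, let $m[g]$ be the limit of $N^{-1}\langle Q\rangle$, where $Q=\sum_lg_lS^z_l$ and $g_l=g(l/N)$. The variational principle for $H_0-\lambda Q$ gives, at all times and for all real $\lambda$,
\begin{equation}
\lambda\,m[g]\le\mathcal E+\Phi[\lambda g].\label{eq:ineq1}
\end{equation}

For the rate we use the twist argument that underlies the $f$-sum rule. Let $F(\lambda)$ be the expectation of $e^{i\lambda Q}H_0e^{-i\lambda Q}$ minus the ground-state energy. Then $F\ge0$, and $|F'(0)|$ is the rate of change of $\langle Q\rangle$ under $H_0$. The operator $S^x_lS^x_{l+1}+S^y_lS^y_{l+1}$ has norm $1/2$, so
\begin{equation}
F''\le B=\frac12\sum_la_l(g_{l+1}-g_l)^2.
\end{equation}
A nonnegative function with $F''\le B$ obeys $F'(0)^2\le2BF(0)$. For Lipschitz $g$ this becomes
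\begin{equation}
\Big|\frac{dm[g]}{d\tau}\Big|^2\le\mathcal E\int(\partial_\xi g)^2d\xi.\label{eq:ineq2}
\end{equation}

We now split $X=m[g]+m[y-g]$. Fix $0<\beta<1$, and take $g=R\xi/\beta\Lambda$ for $|\xi|\le\beta\Lambda$ and $g=R\,\mathrm{sgn}\,\xi$ beyond. Then
\begin{align}
\int(\partial_\xi g)^2d\xi&=\frac{2R^2}{\beta\Lambda},\\
\int(y-g)^2d\xi&=\frac23R^2\beta\Lambda+O(1).
\end{align}
Equation (\ref{eq:ineq2}) bounds the change of $m[g]$ in a time $\tau$ by $X(0)\,\tau/(\Lambda\sqrt{2\chi\beta})$, up to a factor $1+o(1)$.

For the other part we use Eq.~(\ref{eq:ineq1}) with the profile $y-g$ and $\lambda=\pm f\sqrt{3/\beta}$. For $|\xi|\le\beta\Lambda$ the argument of $P$ is $O(f^{1-\beta})$, so the quadratic approximation holds. The rest of the line contributes $o(f^2)$, since $y-g$ decays exponentially there. Hence $\Phi[\lambda(y-g)]=\mathcal E[1+o(1)]$. This bounds $|m[y-g]|$ at all times by $X(0)\sqrt{\beta/3}\,[1+o(1)]$. Altogether,
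\begin{equation}
\Big|\frac{X(\tau)}{X(0)}-1\Big|\le
\Big(2\sqrt{\frac\beta3}+\frac\tau{\Lambda\sqrt{2\chi\beta}}\Big)[1+o(1)].
\end{equation}
Choosing $\beta=3\eta/16$ proves Eq.~(\ref{eq:slow}).

The logarithm in Eq.~(\ref{eq:slow}) is optimal, as the exact solution shows. At $U_{12}=U/2$ the initial state has extra particles where $0<E<fy(s)$, and the mirror image of holes. The area element $ds\,dk$ equals $dE\,d\tau'$ along the orbits, so
\begin{equation}
X(\tau)=\frac1\pi\int_0^{fR}dE\oint_{fy(\tau')>E}d\tau'\;y(\tau'+\tau).
\end{equation}
As $f\to0$, the particles occupy the half of each orbit spent near the right edge. Hence $X(\tau)/X(0)=1-\tau/\Lambda+o(1)$ for $0\le\tau\le2\Lambda$, and the motion continues as a triangle wave of period $4\Lambda$.

These results have limits. We have not treated the paired superfluid, nor fixed $J/U$ as $N\to\infty$. They therefore do not contradict the 40-atom simulations of Ref.~\cite{Hu}, where finite size should cut off the logarithm. Away from $U_{12}=U/2$ we have proved the lower bound (\ref{eq:slow}) but not the waveform. Luttinger liquid theory suggests that the period in Eq.~(\ref{eq:period}) is then divided by $\pi\sin\gamma/2\gamma$. It also suggests that the height in Eq.~(\ref{eq:square}) is multiplied by the Luttinger parameter $\pi/[2(\pi-\gamma)]$, which that height would then measure. These two extensions are conjectures.

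In conclusion, we have derived the counterflow dipole response of a large, strongly coupled, harmonically trapped Bose mixture from its microscopic Hamiltonian. The species move oppositely at frozen total density, but the motion has no harmonic limit. For every $0<U_{12}<U$, the polarizability diverges as the logarithm of the inverse amplitude, and the relaxation time grows at least as fast. At $U_{12}=U/2$ the motion is known exactly for arbitrary driving, and weak kicks and releases give square and triangle waves. A spin velocity extracted from the dipole period must therefore include the time spent in the dilute edges of the cloud.

\begin{thebibliography}{99}
\bibitem{Kuklov} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. \textbf{90}, 100401 (2003).
\bibitem{Duan} L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. \textbf{91}, 090402 (2003).
\bibitem{Zheng} Y.-G. Zheng \emph{et al.}, arXiv:2403.03479.
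\bibitem{Hu} A. Hu, L. Mathey, E. Tiesinga, I. Danshita, C. J. Williams, and C. W. Clark, arXiv:1103.3513.
\bibitem{Recati} A. Recati, P. O. Fedichev, W. Zwerger, and P. Zoller, Phys. Rev. Lett. \textbf{90}, 020401 (2003).
\bibitem{Kecke} L. Kecke, H. Grabert, and W. H\"ausler, Phys. Rev. Lett. \textbf{94}, 176802 (2005).
\bibitem{Pecci} G. Pecci, P. Vignolo, and A. Minguzzi, arXiv:2107.12075.
\bibitem{Dubail} J. Dubail, J.-M. St\'ephan, and P. Calabrese, arXiv:1705.00679.
\bibitem{Ogata} M. Ogata and H. Shiba, Phys. Rev. B \textbf{41}, 2326 (1990).
\bibitem{Deuretzbacher} F. Deuretzbacher \emph{et al.}, Phys. Rev. A \textbf{90}, 013611 (2014).
\bibitem{Volosniev} A. G. Volosniev \emph{et al.}, Phys. Rev. A \textbf{91}, 023620 (2015).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~II.
\bibitem{Marchukov} O. V. Marchukov \emph{et al.}, arXiv:1508.07164.
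\bibitem{Hough} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag, Probab. Surv. \textbf{3}, 206 (2006).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Invent. Math. \textbf{98}, 511 (1989).
\bibitem{YY} C. N. Yang and C. P. Yang, Phys. Rev. \textbf{147}, 303 (1966); \textbf{150}, 321 (1966); \textbf{150}, 327 (1966).
\bibitem{Kozlowski} K. K. Kozlowski, Commun. Math. Phys. \textbf{357}, 1009 (2018).
\end{thebibliography}

\end{document}
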